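\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Orb}{\operatorname{Orb}}

\begin{document}

\title[$J$-sets and somewhere dense orbits]{$J$-sets and somewhere dense orbits of commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Feldman's question whether the Bourdon--Feldman theorem survives for tuples of commuting operators on complex spaces. We show that it already fails for pairs: there are two commuting invertible operators on complex Hilbert space, and a vector whose orbit is dense in one ball and misses another. The adjoints of these operators have no common eigenvector, so the example is unrelated to the known ones over the real field. The construction is complemented by an extension to tuples of a theorem of Costakis and Manoussos on $J$-sets. This extension shows that a counterexample must have a set of non-cyclic vectors which separates the space. It also shows that on some infinite dimensional spaces, for instance the hereditarily indecomposable ones, no counterexample exists.
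\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a non-zero complex Banach space and all operators are linear and bounded. A \emph{tuple} is a finite sequence $T=(T_1,\dots,T_d)$ of commuting operators. For $\alpha\in\Z_+^d$ we put $T^\alpha=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$, and the orbit of $x\in X$ is $\Orb(T,x)=\{T^\alpha x:\alpha\in\Z_+^d\}$. The vector $x$ is \emph{cyclic} if its orbit spans a dense subspace. We write $C^o$, $\overline C$ and $\partial C$ for the interior, closure and boundary of a set $C$, and $B(x,\delta)$ for an open ball. A set is \emph{somewhere dense} if its closure has an interior point.

Bourdon and Feldman \cite{BF} proved that \emph{a somewhere dense orbit of a single operator is dense}, and Costakis and Peris \cite{CP} did the same for one-parameter $C_0$-semigroups. Costakis and Manoussos \cite{CM} found a local form of the theorem. They replaced the orbit of $x$ by the extended limit set $J(x)$, which records where the vectors close to $x$ can be sent, and showed that $J(x)$ is the whole space as soon as it has an interior point and $x$ is cyclic.

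The corresponding problem for tuples was taken up by Feldman \cite{F}. He showed that on real spaces a tuple may have an orbit which is somewhere dense but not dense, and that this cannot happen on $\C^n$. He gave sufficient conditions excluding it in infinite dimensions, and he asked the following.

\medskip
\noindent\emph{Is there a tuple of operators on a complex Hilbert space with a somewhere dense orbit which is not dense?}
\medskip

Four of the seven questions in \cite{F} were answered by Shkarin \cite{S1} by finite dimensional methods. See also \cite{AM} and \cite{AyM} for somewhere dense orbits of commuting matrices. The question above is out of reach of such methods. An affirmative answer to it is announced in the abstract of the dissertation \cite{W}, see also \cite{WMK}, where it is said to follow by extending Feldman's real construction to complex scalars. We know these works only from their abstracts and use nothing from them. We show in Remark \ref{rem:real} that the direct complex analogues of the real examples never produce such an orbit, and that the failure of density can never be detected on a finite dimensional quotient. Our example has no such quotient at all, and it uses only two operators, which is the least possible number. The main result, Theorem \ref{thm:main}, is the following.

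\medskip
\noindent\emph{There are two commuting invertible operators $T_1,T_2$ on the separable infinite dimensional complex Hilbert space, and a vector whose orbit is somewhere dense but not dense. The pair has no dense orbit, it has an open ball of non-cyclic vectors, and $T_1^*,T_2^*$ have no common eigenvector. The norms of $T_1^{\pm1},T_2^{\pm1}$ can be taken arbitrarily close to $1$.}
\medskip

We also adapt the $J$-set argument of \cite{CM}. For tuples it shows that the boundary of $J(x)^o$ consists of non-cyclic vectors. A counterexample must therefore contain enough non-cyclic vectors to separate the space. In a space of holomorphic functions of one variable, non-cyclicity typically comes from a zero, hence from an eigenvalue of the adjoint. In two variables zeros form curves, and we show that a curve can remain an obstruction to cyclicity after the evaluations at all of its points have become discontinuous. We shrink the norm of a space of functions of two variables step by step until the monomials are dense near the function $1$. Meanwhile we make sure that every function near $w-1$ vanishes on a curve on which no function near $1$ vanishes identically. Forcing an orbit to approximate prescribed polynomials by shrinking a norm is an idea of Read, used in \cite{DR}, \cite{BM} and \cite{S2}. The new ingredient is the control of the zero curves.

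Section 2 collects what we need about $J$-sets and zero sets. In Section 3 we extend the theorem of Costakis and Manoussos to tuples and deduce some positive results. Section 4 contains the main step, a theorem on holomorphic functions of two variables. The example is built in Section 5, and Section 6 lists some questions.

\section{Preliminaries and basic facts}

\begin{definition}
Let $T$ be a tuple on $X$ and $x\in X$. The \emph{extended limit set} $J(x)=J_T(x)$ consists of those $y\in X$ for which there are $x_n\to x$ and $\alpha_n\in\Z_+^d$ such that every coordinate of $\alpha_n$ tends to infinity and $T^{\alpha_n}x_n\to y$.
\end{definition}

\begin{remark}
For $d=1$ this is the set studied in \cite{CM}. In \cite{CHM} a larger set is attached to a tuple, since the exponents are not all required to tend to infinity. We need the stronger requirement for items (iii) and (iv) below.
\end{remark}

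\begin{lemma}\label{lem:J}
Let $T$ be a tuple on $X$ and $x\in X$.
\begin{enumerate}
\item[(i)] If $x_n\to x$, $y_n\to y$ and $y_n\in J(x_n)$, then $y\in J(x)$. In particular $J(x)$ is closed.
\item[(ii)] $Q(J(x))\subset J(Qx)$ for every operator $Q$ commuting with $T$.
\item[(iii)] $J(x)\subset J(T_ix)$ for every $i$.
\item[(iv)] If $J(x)^o\neq\emptyset$, then every $T_i$ has dense range.
\item[(v)] If $F$ is closed, $T$-invariant and $x\in F^o$, then $J(x)\subset F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $x_n'$ and $\alpha_n$, with all coordinates at least $n$, such that $\|x_n'-x_n\|<1/n$ and $\|T^{\alpha_n}x_n'-y_n\|<1/n$. Items (ii) and (v) are immediate. Removing one factor $T_i$ from $T^{\alpha_n}$ gives (iii), and also shows that $J(x)\subset\overline{T_iX}$, which gives (iv).
\end{proof}

Let $G\subset\C^2$ be open and connected. We give the space $\cO(G)$ of holomorphic functions the topology of locally uniform convergence. Let $f\in\cO(G)$, $f\not\equiv0$, and let $Z(f)$ be its zero set. A point of $Z(f)$ is \emph{regular} if $Z(f)$ is a complex submanifold near it. We use the following standard facts, see \cite{Ch}.

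\begin{enumerate}
\item[(Z1)] The non-regular points form a discrete set. The closures in $G$ of the connected components of the set of regular points are the irreducible components of $Z(f)$. We call them simply the \emph{components} of $Z(f)$. The trace of a component on a smaller domain is a union of components of the zero set in that domain.
\item[(Z2)] Let $V$ be a component and $g\in\cO(G)$. Then $g$ either vanishes identically on $V$ or has at most countably many zeros there. If $g$ is not constant on $V$, then $g|_V$ is an open map.
\item[(Z3)] Let $G_1\subset\C$ be open and connected and let $D$ be an open disc with $G_1\times\overline D\subset G$. Suppose that $f$ has no zeros on $G_1\times\partial D$. If a component $V$ meets $G_1\times D$, then $V\cap(G_1\times D)$ projects onto $G_1$. Indeed, the projection is open and proper.
\end{enumerate}

The next lemma is a form of Hurwitz's theorem.

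\begin{lemma}\label{lem:persist}
Let $f_n\to f\not\equiv0$ in $\cO(G)$, let $V$ be a component of $Z(f)$ and let $z\in V$ be a regular point of $Z(f)$.
\begin{enumerate}
\item[(i)] For large $n$ there are $z_n\in Z(f_n)$ with $z_n\to z$.
\item[(ii)] Suppose $W_n$ is a union of components of $Z(f_n)$, $z_n\in W_n$ and $z_n\to z$. Then every point of $V$ is the limit of a sequence $z_n'\in W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near any regular point of $Z(f)$ choose holomorphic coordinates $(\xi,\eta)$ in which $Z(f)=\{\eta=0\}$ on a closed bidisc $\overline D\times\overline D$ centred at that point. The zeros of $f_n$ in this bidisc tend uniformly to $\{\eta=0\}$. Hurwitz's theorem for $f_n(0,\cdot)$ gives (i).

Let $L$ be the set of limits of sequences $z_n'\in W_n$. It is closed in $G$. If $L$ meets $D\times\{0\}$, then $W_n$ meets $D\times D$ for all large $n$. By (Z3), $W_n\cap(D\times D)$ projects onto $D$, and so $D\times\{0\}\subset L$. Hence the regular points which lie in $L$ form an open and closed subset of the set of regular points. Since $z\in L$, (Z1) gives $V\subset L$.
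\end{proof}

\section{The theorem of Bourdon and Feldman for tuples}

In this section $\cP$ is a commutative algebra of operators on $X$ which contains $I,T_1,\dots,T_d$. A vector $x$ is \emph{$\cP$-cyclic} if $\cP x$ is dense. The following theorem is what remains of \cite[Theorem 4.1]{CM} for tuples.

\begin{theorem}\label{thm:boundary}
Suppose that $x$ is $\cP$-cyclic and that $U=J(x)^o$ is non-empty. Then $\partial U$ contains no $\cP$-cyclic vector. In particular, if some dense connected subset of $X$ consists of $\cP$-cyclic vectors, then $J(x)=X$.
\end{theorem}

The proof adapts those of \cite{BF} and \cite{CM}. In the two lemmas below we keep the hypotheses of the theorem. Observe that $X\setminus U$ is the closure of the open set $X\setminus J(x)$.

\begin{lemma}\label{lem:inv}
The set $X\setminus U$ is invariant under every $T_i$.
\end{lemma}

\begin{proof}
Otherwise the open set $(X\setminus J(x))\cap T_i^{-1}(U)$ is non-empty for some $i$, so it contains a vector $Px$ with $P\in\cP$. By Lemma \ref{lem:J}(ii) and (iii), for every $Q\in\cP$ we have
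\[
P(T_iQx)=Q(T_iPx)\in J(Qx)\subset J(T_iQx).
\]
By Lemma \ref{lem:J}(iv) there are $Q_n\in\cP$ with $T_iQ_nx\to x$. Lemma \ref{lem:J}(i) now gives $Px\in J(x)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mult}
If $Q\in\cP$, $Qx\in U$ and $z\notin U$, then $Qz\notin U$.
\end{lemma}

\begin{proof}
First let $z=Px\notin J(x)$ with $P\in\cP$. Write $Qx=\lim T^{\alpha_n}x_n$ with $x_n\to x$. For large $n$ we have $Px_n\notin J(x)$, so $T^{\alpha_n}Px_n\notin U$ by Lemma \ref{lem:inv}. In the limit, $Qz=PQx\notin U$. Vectors $z$ of this form are dense in $X\setminus U$, and the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $z\in\partial U$ and $P\in\cP$. We claim that $Pz\notin U$. If $Px\in U$, this is Lemma \ref{lem:mult}. If $Px\notin U$, write $z=\lim Q_nx$ with $Q_n\in\cP$ and $Q_nx\in U$. The same lemma gives $Q_nPx\notin U$, and $Q_nPx\to Pz$. This proves the claim, so $z$ is not $\cP$-cyclic.

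A dense connected set of $\cP$-cyclic vectors meets $U$ and misses $\partial U$, so it lies in $U$. Then the closed set $J(x)$ is dense.
\end{proof}

\begin{corollary}\label{cor:orbit}
If some dense connected subset of $X$ consists of $\cP$-cyclic vectors, then every somewhere dense orbit of $T$ is dense.
\end{corollary}

\begin{proof}
Let $\Orb(T,x)$ be somewhere dense. Choose a subtuple $S$ of $T$, with as few members as possible, such that $\Orb(S,y)$ is somewhere dense for some $y\in\Orb(T,x)$. Let $G$ be the interior of $\overline{\Orb(S,y)}$. Let $O_l$ be the set of vectors $S^\alpha y$ for which all coordinates of $\alpha$ are at least $l$. The set $\Orb(S,y)\setminus O_l$ is covered by finitely many orbits of points of $\Orb(T,x)$ under shorter subtuples, and these are nowhere dense. Hence $G\subset\overline{O_l}$ for every $l$.

Pick $z\in G\cap\Orb(S,y)$. By the last inclusion, $\Orb(S,z)$ is dense in $G$ and $G\subset J_S(z)$. So $z$ is $\cP$-cyclic, and Theorem \ref{thm:boundary} applied to $S$ gives $J_S(z)=X$. Finally $J_S(z)\subset\overline{\Orb(T,x)}$ by Lemma \ref{lem:J}(v).
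\end{proof}

The next statement is in the spirit of Feldman's sufficient conditions in \cite[Section 5]{F}.

\begin{corollary}\label{cor:positive}
Every somewhere dense orbit of $T$ is dense in each of the following cases.
\begin{enumerate}
\item[(i)] $T$ commutes with a cyclic operator $A$ such that $A^*$ has at most countably many eigenvalues.
\item[(ii)] Every $T_i$ has at most countable spectrum.
\end{enumerate}
In particular this holds for all tuples on a hereditarily indecomposable complex Banach space.
\end{corollary}

\begin{proof}
In a complex vector space, the complement of countably many hyperplanes is dense and path connected along complex lines. Indeed, a complex line through one of its points meets each of the hyperplanes at most once.

(i) Let $\cP$ be generated by $I$, $T$ and $A$, and let $y$ be cyclic for $A$. If a non-zero polynomial $p$ vanishes at no eigenvalue of $A^*$, then $p(A)$ has dense range, so $p(A)y$ is cyclic for $A$. By the first paragraph these vectors form a dense connected set.

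(ii) Let $\cP$ be the closed algebra generated by $I$ and $T$, and let $x$ have a somewhere dense orbit. A countable compact set does not separate the plane, so the spectrum of $T_i$ in $\cP$ is $\sigma(T_i)$. Hence $\cP$ has at most countably many characters, and its invertible elements form a dense connected subset. Their values at $x$ form a dense connected set of $\cP$-cyclic vectors.

In both cases Corollary \ref{cor:orbit} applies. The last assertion holds because every operator on a complex hereditarily indecomposable space has at most countable spectrum \cite{GM}.
\end{proof}

\begin{remark}\label{rem:real}
Over the reals, a common eigenvector of the adjoints can trap a somewhere dense orbit in a half-space. Nothing of the kind happens over $\C$. If $M$ is a proper closed invariant subspace of finite codimension, the image of a somewhere dense orbit in $X/M$ is somewhere dense, hence dense by Corollary \ref{cor:positive}(ii).

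Nor does it help to add an infinite dimensional summand. Suppose that $T_i=D_i\oplus B_i$ on $\C^n\oplus Y$, where the $D_i$ are diagonal and the $B_i$ commute with a hypercyclic operator $A$. Recall that $A^*$ has no eigenvalues. Let $D$ be diagonal with distinct entries and let $\chi$ be its characteristic polynomial. Since $\chi(D)=0$ and $\chi(A)$ has dense range, $D\oplus A$ is cyclic. It commutes with $T$, and its adjoint has only $n$ eigenvalues. So Corollary \ref{cor:positive}(i) applies.
\end{remark}

\section{Zero curves and monomials}

Fix $R>1$ and put
\[
\A=\{\zeta\in\C:R^{-1}<|\zeta|<R\},\qquad \Omega=\A\times\A .
\]
The coordinates in $\Omega$ are $(t,w)$, and $\T$ is the unit circle. Limits and compactness refer to $\cO(\Omega)$.

\begin{definition}
Let $f\in\cO(\Omega)$, $f\not\equiv0$. A component $V$ of $Z(f)$ is \emph{crossing} if it contains a point with $|t|<1$ and a point with $|t|>1$. Given $\cU\subset\cO(\Omega)$, we say that $V$ is \emph{$\cU$-free} if it is crossing and no $u\in\cU$ vanishes identically on $V$. A pair $(\cU,\cV)$ of non-empty compact subsets of $\cO(\Omega)$ is \emph{admissible} if $0\notin\cV$ and $Z(v)$ has a $\cU$-free component for every $v\in\cV$.
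\end{definition}

If $V$ is crossing, then $t(V)$ is open and connected, so it contains an arc of $\T$. Thus $V$ has uncountably many points with $|t|=1$, and we may choose such a point outside any given countable set.

The aim of this section is to prove the following theorem.

\begin{theorem}\label{thm:step}
Let $(\cU,\cV)$ be admissible, let $p\in\cU$ and let $\cK\subset\cO(\Omega)$ be non-empty and compact. There is $k_0$ with the following property. For every $k\ge k_0$ and all sufficiently large $m$, depending on $k$, the pair
\[
\bigl(\cU+(t^mw^k-p)\cK,\ \cV+(t^mw^k-p)\cK\bigr)
\]
is admissible.
\end{theorem}

The set $\cK$ may be arbitrarily large. A typical element of the second set is $at^mw^k+b$, where $a\in\cK$, $v\in\cV$ and $b=v-ap$. We first choose $k$ so that every such pair $(a,b)$ is of one of two types. For each type we then find a free component when $m$ is large.

\begin{lemma}\label{lem:stable}
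Let $\cU$ be compact, let $v_n\to v\not\equiv0$ and let $V$ be a $\cU$-free component of $Z(v)$. For large $n$ there are $\cU$-free components $V_n$ of $Z(v_n)$ such that every point of $V$ is the limit of a sequence of points of $V_n$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:persist} gives components $V_n$ with the last property. They are crossing for large $n$. If some $u_n\in\cU$ vanished on $V_n$ for infinitely many $n$, a limit point of these $u_n$ would belong to $\cU$ and vanish on $V$.
\end{proof}

\begin{lemma}\label{lem:k}
Under the hypotheses of Theorem \ref{thm:step} there is $k_0$ such that, for all $k\ge k_0$, $v\in\cV$ and $a\in\cK$, one of the following holds. Here $b=v-ap$ and $\rho=w^ka/b$.
\begin{enumerate}
\item[(A)] Both $a$ and $b$ vanish identically on some $\cU$-free component of $Z(v)$.
\item[(B)] The function $a$ vanishes identically on no $\cU$-free component of $Z(v)$. Moreover there are $t_0\in\T$ and a closed path $\gamma$ in $\A$, on which $a(t_0,\cdot)$ and $b(t_0,\cdot)$ have no zeros, such that the path $\rho(t_0,\gamma)$ has non-zero winding number about $0$ and takes values both of modulus less than $1$ and of modulus greater than $1$.
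\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ vanishes on a component of $Z(v)$, so does $b$. Hence the first sentence of (B) holds whenever (A) fails. For the second sentence it is enough to find $t_0\in\T$ such that $a(t_0,\cdot)\not\equiv0$, $b(t_0,\cdot)\not\equiv0$ and the meromorphic function $\rho(t_0,\cdot)$ has these two properties:
\begin{enumerate}
\item[(1)] it has non-zero winding number along some circle in $\A$ which avoids the zeros of $a(t_0,\cdot)b(t_0,\cdot)$;
\item[(2)] it takes values of modulus less than $1$ and greater than $1$.
\end{enumerate}
Indeed, the complement of a discrete set in $\A$ is connected, so we can attach to the circle two paths traversed forth and back. Note that (1) holds if $\rho(t_0,\cdot)$ has a zero or a pole.

Suppose the lemma is false. Then there are $k_n\to\infty$, $v_n\in\cV$ and $a_n\in\cK$ for which neither (A) nor (B) holds. We may assume that $v_n\to v\in\cV$ and $a_n\to a$. Put $b_n=v_n-a_np$, $b=v-ap$ and $\rho_n=w^{k_n}a_n/b_n$. We verify (1) and (2) for $\rho_n$ when $n$ is large, which is a contradiction.

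\emph{Case I}: $a\not\equiv0$ and $b\not\equiv0$. Choose $t_0\in\T$ with $(ab)(t_0,\cdot)\not\equiv0$, and radii $r_-<1<r_+$ such that this function has no zeros on the circles $|w|=r_\pm$ in $\A$. Then $\rho_n(t_0,\cdot)$ tends to $0$ on the inner circle and to $\infty$ on the outer one. For large $n$ its winding number along the inner circle is $k_n$ plus a constant. So (1) and (2) hold.

\emph{Case II}: $a\equiv0$ or $b\equiv0$. Let $V$ be a $\cU$-free component of $Z(v)$. Since $p\in\cU$, we can choose $(t_0,w_0)\in V$ with
\[
|t_0|=1,\qquad p(t_0,w_0)\neq0,\qquad v(t_0,\cdot)\not\equiv0 .
\]
Choose $w_\pm\in\A$ with $|w_-|<1<|w_+|$ and $v(t_0,w_\pm)\ne0$. Choose small discs $D_1$, $D_2$ centred at $t_0$, $w_0$ such that $p$ has no zeros on $\overline{D_1}\times\overline{D_2}$ and $v$ has no zeros on
\[
\Sigma=\overline{D_1}\times(\partial D_2\cup\{w_-,w_+\}).
\]
By Lemma \ref{lem:stable} and (Z3), for large $n$ there is a $\cU$-free component $V_n$ of $Z(v_n)$ such that $V_n\cap(D_1\times D_2)$ projects onto $D_1$. As (A) fails, $a_n$ has at most countably many zeros on $V_n$. So there is $(t_n,w_n)\in V_n\cap(D_1\times D_2)$ with $|t_n|=1$ and $a_n(t_n,w_n)\neq0$. At this point $b_n=-a_np\ne0$. Thus the meromorphic function
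\[
g_n=(a_np/b_n)(t_n,\cdot)
\]
is well defined, and $g_n(w_n)=-1$.

If $a\equiv0$, then $b=v$ has no zeros on $\Sigma$, so $g_n\to0$ uniformly on $\partial D_2$. By the maximum principle $g_n$ has a pole in $D_2$ for large $n$, and so has $\rho_n(t_n,\cdot)$. Also $\rho_n(t_n,w_-)\to0$. This gives (1) and (2).

If $b\equiv0$, then $v=ap$, so $a$ has no zeros on $\Sigma$ and $1/g_n\to0$ uniformly on $\partial D_2$. Hence $g_n$ has a zero in $D_2$ for large $n$. Since $p$ does not vanish there, $\rho_n(t_n,\cdot)$ has a zero. Also $1/\rho_n(t_n,w_+)\to0$. Again (1) and (2) hold.
\end{proof}

In the next two lemmas $k$ is fixed, $m_n\to\infty$, $a_n\to a$, $b_n\to b$, and
\[
s_n=t^{m_n}w^k,\qquad f_n=a_ns_n+b_n .
\]
Given components $W_n$ of $Z(f_n)$, we call $(a',b')$ a \emph{vanishing pair} for $(W_n)$ if, along some subsequence, there are $a_n'\to a'$ and $b_n'\to b'$ such that $a_n's_n+b_n'$ vanishes identically on $W_n$.

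\begin{lemma}\label{lem:A}
Suppose that $a$ and $b$ are not both identically zero, and that both vanish on a crossing component $V$ of $Z(v)$, where $v\not\equiv0$. Then for large $n$ we have $f_n\not\equiv0$, and there are crossing components $W_n$ of $Z(f_n)$ such that $a'=b'=0$ on $V$ for every vanishing pair $(a',b')$.
\end{lemma}

\begin{proof}
Choose $(t_0,w_0)\in V$ with $|t_0|=1$ near which $V$ is the graph of a holomorphic function $w=\omega(t)$. Only countably many points of $V$ are excluded by the last condition. Near this point write
\[
a=(w-\omega(t))^\mu a_*,\qquad b=(w-\omega(t))^\mu b_*,
\]
with $a_*,b_*$ holomorphic and $\mu\geq1$ as large as possible. After moving $t_0$ slightly along $\T$, we may assume that $a_*$ and $b_*$ do not both vanish at $(t_0,w_0)$. Choose $r>0$ such that $r|a_*w^k|\neq|b_*|$ at this point. There are numbers $0<r_1<r<r_2$, a disc $D$ centred at $w_0$ and a set
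\[
Q=\{t_0e^\tau:|\operatorname{Re}\tau|<\varepsilon,\ |\operatorname{Im}\tau|<\varepsilon\}
\]
such that $\omega(\overline Q)\subset D$ and $a_*w^k\lambda+b_*$ has no zeros on the compact set $\overline Q\times\overline D\times\{r_1\le|\lambda|\le r_2\}$. On that set the function
\[
F(t,w,\lambda)=a(t,w)w^k\lambda+b(t,w)
\]
vanishes exactly when $w=\omega(t)$.

For large $n$ the open set $G_n=\{t\in Q:r_1<|t|^{m_n}<r_2\}$ is non-empty and connected. Moreover
\[
\sup_{G_n\times\overline D}|f_n(t,w)-F(t,w,t^{m_n})|\longrightarrow0 .
\]
So for large $n$ the function $f_n$ has no zeros on $G_n\times\partial D$, and by Rouch\'e's theorem it has zeros in $G_n\times D$. Let $W_n$ be a component of $Z(f_n)$ which meets $G_n\times D$. By (Z3), $W_n\cap(G_n\times D)$ projects onto $G_n$.

Let $t_*\in Q\cap\T$ and $r_1<|\lambda|<r_2$. Choose $m_n$-th roots $t_n$ of $\lambda$ with $t_n\to t_*$. For large $n$ we have $t_n\in G_n$, so there is $w_n\in D$ with $(t_n,w_n)\in W_n$. Every limit point $w$ of $(w_n)$ satisfies $F(t_*,w,\lambda)=0$. Thus
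\begin{equation}\label{eq:A}
(t_n,w_n)\in W_n,\qquad t_n^{m_n}=\lambda,\qquad (t_n,w_n)\to(t_*,\omega(t_*)).
\end{equation}
If $(a',b')$ is a vanishing pair, it follows that $a'w^k\lambda+b'=0$ at $(t_*,\omega(t_*))$. Since $\lambda$ ranges over an open set, $a'=b'=0$ at this point. Since $t_*$ ranges over an arc, (Z2) gives $a'=b'=0$ on $V$.

It remains to show that $W_n$ is crossing. Take $(t_n,w_n)$ as in \eqref{eq:A} with $t_*=t_0$ and $\lambda=r$, and fix $L>|\log r|$. For large $n$ the map $(\tau,w)\mapsto(t_ne^{\tau/m_n},w)$ sends $\{|\tau|<L\}\times\A$ biholomorphically onto an open subset of $\Omega$. We have, locally uniformly,
\[
\varphi_n(\tau,w):=f_n(t_ne^{\tau/m_n},w)\longrightarrow\varphi(\tau,w):=F(t_0,w,re^\tau).
\]
The function $\varphi$ vanishes on the disc $\{w=w_0\}$ and has no other zeros near $(0,w_0)$. So this disc is a component of $Z(\varphi)$, and $(0,w_0)$ is a regular point. The preimage of $W_n$ is a union of components of $Z(\varphi_n)$ which contains $(0,w_n)$, and $w_n\to w_0$. By Lemma \ref{lem:persist}(ii), for every $\tau\in(-L,L)$ there are points of $W_n$ along which $t^{m_n}\to re^\tau$. Taking one $\tau$ with $re^\tau<1$ and one with $re^\tau>1$, we see that $W_n$ is crossing for large $n$.
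\end{proof}

\begin{lemma}\label{lem:B}
Suppose that $a$ and $b$ admit $t_0$ and $\gamma$ as in Lemma \ref{lem:k}{\rm(B)}. Then for large $n$ we have $f_n\not\equiv0$, and there are crossing components $W_n$ of $Z(f_n)$ such that $ab'=a'b$ on $\Omega$ for every vanishing pair $(a',b')$.
\end{lemma}

\begin{proof}
Regard $\gamma$ as a continuous map $\R\to\A$ of period $1$. Let $-\nu\neq0$ be the winding number of $\rho(t_0,\gamma)$, and put $\rho_n=w^ka_n/b_n$. Choose $\varepsilon>0$ so small that the points $(t_0e^\tau,\gamma(\sigma))$, with $|\tau|\le2\varepsilon$ and $\sigma\in\R$, lie in $\Omega$ and are not zeros of $ab$. For large $n$ they are not zeros of $a_nb_n$ either. So there are continuous functions $h_n(\tau,\sigma)$, holomorphic in $\tau$, with
\[
e^{-h_n(\tau,\sigma)}=-t_0^{m_n}\rho_n(t_0e^\tau,\gamma(\sigma)),\qquad |\operatorname{Im}h_n(0,0)|\le\pi .
\]
Since $\rho_n\to\rho$ uniformly on this compact set of points, for large $n$ we have $h_n(\tau,\sigma+1)=h_n(\tau,\sigma)+2\pi i\nu$. For the same reason, and by Cauchy's estimate, there is a constant $C$ independent of $n$ such that
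\begin{equation}\label{eq:h}
|h_n(\tau,\sigma)-2\pi i\nu\sigma|\le C,\qquad|\partial_\tau h_n(\tau,\sigma)|\le C
\end{equation}
whenever $|\tau|\le\varepsilon$ and $\sigma\in\R$. Note that
\begin{equation}\label{eq:f}
f_n(t_0e^\tau,\gamma(\sigma))=b_n(t_0e^\tau,\gamma(\sigma))\bigl(1-e^{m_n\tau-h_n(\tau,\sigma)}\bigr).
\end{equation}

Let $n$ be large and $|\sigma|\le\varepsilon m_n/(4\pi|\nu|)$. By \eqref{eq:h}, the map $\tau\mapsto h_n(\tau,\sigma)/m_n$ is a contraction of the disc $|\tau|\le\varepsilon$ into itself. Its fixed point $\tau_n(\sigma)$ depends continuously on $\sigma$, and
\begin{equation}\label{eq:tau}
|\tau_n(\sigma)-2\pi i\nu\sigma/m_n|\le C/m_n .
\end{equation}
By \eqref{eq:f}, the point $z_n(\sigma)=(t_0e^{\tau_n(\sigma)},\gamma(\sigma))$ is a zero of $f_n$. The $\tau$-derivative of \eqref{eq:f} there equals $-b_n(m_n-\partial_\tau h_n)\neq0$. Hence $f_n\not\equiv0$, and $\sigma\mapsto z_n(\sigma)$ is a path of regular points of $Z(f_n)$. It therefore lies in a single component, which we call $W_n$.

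For fixed $\sigma$ we have $z_n(\sigma)\to(t_0,\gamma(\sigma))$, and at the point $z_n(\sigma)$
\[
|t|^{m_n}=|\rho_n(z_n(\sigma))|^{-1}\longrightarrow|\rho(t_0,\gamma(\sigma))|^{-1}.
\]
The limit is less than $1$ for one value of $\sigma$ and greater than $1$ for another. So $W_n$ is crossing for large $n$.

Let $\sigma\in[0,1]$ and $-\varepsilon/2<\theta<\varepsilon/2$. Choose integers $j_n$ with $2\pi\nu j_n/m_n\to\theta$. For large $n$ the point $z_n(\sigma+j_n)\in W_n$ is defined, and by \eqref{eq:tau} it tends to $(t_0e^{i\theta},\gamma(\sigma))$. If $a_n's_n+b_n'$ vanishes on $W_n$, then so does
\[
a_n(a_n's_n+b_n')-a_n'f_n=a_nb_n'-a_n'b_n .
\]
Consequently, for every vanishing pair, $ab'-a'b$ is zero on the product of an arc of $\T$ and the infinite compact set $\gamma(\R)$. The identity theorem, applied in each variable in turn, gives $ab'-a'b\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
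Take $k_0$ from Lemma \ref{lem:k} and fix $k\ge k_0$. The two sets in the statement are compact. Suppose that they fail to form an admissible pair for $m=m_n$, where $m_n\to\infty$. Put $s_n=t^{m_n}w^k$ and $\cU_n=\cU+(s_n-p)\cK$. There are $v_n\in\cV$ and $a_n\in\cK$ such that
\[
f_n=v_n+a_n(s_n-p)=a_ns_n+b_n,\qquad b_n=v_n-a_np,
\]
is either identically zero or has no $\cU_n$-free component. We may assume that $v_n\to v\in\cV$ and $a_n\to a\in\cK$. Then $b_n\to b=v-ap$. The functions $a$ and $b$ are not both identically zero, since $v\not\equiv0$.

The triple $(k,v,a)$ satisfies (A) or (B). Accordingly, Lemma \ref{lem:A} or Lemma \ref{lem:B} shows that $f_n\not\equiv0$ for large $n$ and provides crossing components $W_n$. These are not $\cU_n$-free. So there are $u_n\in\cU$ and $a_n'\in\cK$ such that
\[
u_n+a_n'(s_n-p)=a_n's_n+(u_n-a_n'p)
\]
vanishes on $W_n$. Along a subsequence, $u_n\to u\in\cU$ and $a_n'\to a'$. Then $(a',b')$ is a vanishing pair, where $b'=u-a'p$.

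In case (A), both $a'$ and $b'$ vanish on a $\cU$-free component of $Z(v)$. So does $u=a'p+b'$, which is impossible.

In case (B) we get $au-a'v=ab'-a'b\equiv0$. Let $V$ be a $\cU$-free component of $Z(v)$. Then $au$ vanishes on $V$, while $a$ does not vanish identically there. By (Z2), $u$ vanishes on $V$, which is again impossible.
\end{proof}

\section{A somewhere dense orbit which is not dense}

\begin{theorem}\label{thm:main}
Let $R>1$. There are a separable infinite dimensional complex Hilbert space $H$, a pair $T=(T_1,T_2)$ of commuting invertible operators on $H$ with $\|T_i^{\pm1}\|\le R$, vectors $x,y\in H$ and a number $\delta>0$ with the following properties.
\begin{enumerate}
\item[(i)] $B(x,\delta)\subset J(x)\subset\overline{\Orb(T,x)}$.
\item[(ii)] $P(T)z\notin B(x,\delta)$ for every $z\in B(y,\delta)$ and every Laurent polynomial $P$ in two variables.
\item[(iii)] $T_1^*$ and $T_2^*$ have no common eigenvector.
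\end{enumerate}
In particular, $\Orb(T,x)$ is somewhere dense and does not meet $B(y,\delta)$, no vector of $B(y,\delta)$ is cyclic, and $T$ has no dense orbit.
\end{theorem}

\begin{proof}
Let $E$ be the Hilbert space of Laurent series
\[
f=\sum_{i,j\in\Z}c_{ij}t^iw^j,\qquad \|f\|^2=\sum_{i,j\in\Z}|c_{ij}|^2R^{2|i|+2|j|}<\infty .
\]
By the Cauchy--Schwarz inequality $E$ embeds continuously in $\cO(\Omega)$. By Montel's theorem and Fatou's lemma its closed balls are compact in $\cO(\Omega)$. Multiplication by each of $t^{\pm1},w^{\pm1}$ has norm at most $R$ on $E$. The Laurent polynomials with coefficients in $\mathbb Q+i\mathbb Q$ are dense in $E$. Let $(P_j)_{j\ge1}$ list each of them infinitely often.

\emph{The initial pair.} Choose $\delta_0>0$ such that $|f(1,1)|<1$ whenever $\|f\|\le\delta_0$. Then $\A\times\{1\}$ is a free component of $Z(w-1)$ with respect to the compact set $\{1+f:\|f\|\le\delta_0\}$. By Lemma \ref{lem:stable}, every function close enough to $w-1$ is non-zero and has such a component too. Hence, for some $\delta\in(0,\delta_0]$, the sets
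\[
\cU_0=\{1+f:\|f\|\le\delta\},\qquad\cV_0=\{w-1+f:\|f\|\le\delta\}
\]
form an admissible pair.

\emph{The induction.} Put $N_0=\|\cdot\|$. We construct Hilbertian norms $N_0\ge N_1\ge\cdots$ on $E$, all equivalent to $\|\cdot\|$, and admissible pairs $(\cU_j,\cV_j)$ such that:
\begin{enumerate}
\item[(a)] multiplication by each of $t^{\pm1},w^{\pm1}$ has norm at most $R$ with respect to $N_j$;
\item[(b)] if $N_j(f)\le\delta$, then $1+f\in\cU_j$ and $w-1+f\in\cV_j$.
\end{enumerate}
Both conditions hold for $j=0$. Suppose that they hold for $j-1$. Put $p_j=P_j$ if $N_{j-1}(P_j-1)\le\delta$, and $p_j=1$ otherwise. By (b), $p_j\in\cU_{j-1}$. Let $\cK_j=\{a\in E:\|a\|\le j\delta\}$. By Theorem \ref{thm:step} there are integers
\begin{equation}\label{eq:mk}
k_j\ge j,\qquad m_j\ge jk_j
\end{equation}
such that, with $s_j=t^{m_j}w^{k_j}$, the sets
\[
\cU_j=\cU_{j-1}+(s_j-p_j)\cK_j,\qquad\cV_j=\cV_{j-1}+(s_j-p_j)\cK_j
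\]
form an admissible pair. Define
\[
N_j(f)^2=\inf\bigl\{N_{j-1}(g)^2+\|a\|^2:\ g,a\in E,\ f=g+j(s_j-p_j)a\bigr\}.
\]
This is the quotient norm induced by the bounded surjection
\[
(E,N_{j-1})\oplus(E,\|\cdot\|)\to E,\qquad(g,a)\mapsto g+j(s_j-p_j)a .
\]
So $N_j$ is a Hilbertian norm equivalent to $\|\cdot\|$, the infimum is attained, and $N_j\le N_{j-1}$. Multiplying a decomposition of $f$ by $t^{\pm1}$ or $w^{\pm1}$ gives (a). If $N_j(f)\le\delta$, then $f=g+(s_j-p_j)ja$ with $N_{j-1}(g)\le\delta$ and $ja\in\cK_j$. This gives (b). Finally, the choice $g=0$, $a=1/j$ shows that
\begin{equation}\label{eq:close}
N_j(s_j-p_j)\le1/j .
\end{equation}

\emph{The operators.} The limit $N=\lim N_j$ is a seminorm on $E$ which satisfies the parallelogram law. Let $H$ be the completion of $E/\{N=0\}$, and let $[f]$ denote the class of $f$. Then $H$ is a Hilbert space in which the vectors $[P_j]$ are dense. By (a), multiplication by $t$ and by $w$ induce commuting invertible operators $T_1$ and $T_2$ on $H$ with $\|T_i^{\pm1}\|\le R$. Put $x=[1]$ and $y=[w-1]$.

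\emph{Proof of} (i). Let $P$ be a member of the list with $N(P-1)<\delta$. Then $N_{j-1}(P-1)\le\delta$ for all large $j$, so $p_j=P$ for infinitely many $j$. By \eqref{eq:close}, along these indices
\begin{equation}\label{eq:orbit}
T_1^{m_j}T_2^{k_j}x=[s_j]\longrightarrow[P].
\end{equation}
Such vectors $[P]$ are dense in $B(x,\delta)$, and $m_j,k_j\to\infty$. Hence $B(x,\delta)$ is contained both in $J(x)$ and in $\overline{\Orb(T,x)}$. Lemma \ref{lem:J}(v) then gives $J(x)\subset\overline{\Orb(T,x)}$.

\emph{Proof of} (ii). Suppose that $z\in B(y,\delta)$ and $P(T)z\in B(x,\delta)$. Both conditions are open, so we may assume that $z=[v]$ with $v\in E$. For large $j$ we then have
\[
N_j(v-(w-1))\le\delta,\qquad N_j(Pv-1)\le\delta .
\]
By (b), $v\in\cV_j$ and $Pv\in\cU_j$. But $Pv$ vanishes on every component of $Z(v)$. This contradicts the admissibility of $(\cU_j,\cV_j)$.

\emph{Proof of} (iii). Suppose that $\phi$ is a non-zero continuous linear functional with $\phi\circ T_i=\lambda_i\phi$ for $i=1,2$. Then $\lambda_1\lambda_2\ne0$. By (i), $x$ is cyclic, so we may assume that $\phi(x)=1$. By \eqref{eq:orbit}, every point of the open set $\phi(B(x,\delta))$ is a limit point of the sequence $\lambda_1^{m_j}\lambda_2^{k_j}$. In particular, along a subsequence,
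\[
m_j\log|\lambda_1|+k_j\log|\lambda_2|\to0 .
\]
By \eqref{eq:mk} this forces first $|\lambda_1|=1$ and then $|\lambda_2|=1$. But then all the limit points lie on $\T$, a contradiction.

Taking $P=0$ in (ii) shows that $H\neq\{0\}$. Commuting operators on a non-zero finite dimensional complex space have a common eigenvector, so $H$ is infinite dimensional by (iii). By (ii), no vector of $B(y,\delta)$ is cyclic. Moreover, if $T^\alpha z\in B(y,\delta)$ and $T^\beta z\in B(x,\delta)$, then (ii) fails for the Laurent monomial with exponent $\beta-\alpha$. So no orbit meets both balls, and the remaining assertions follow.
\end{proof}

\begin{remark}
The last argument allows $\alpha,\beta\in\Z^2$. Thus even the orbit of $x$ under the group generated by $T_1$ and $T_2$ misses $B(y,\delta)$. Note also that $x$ is cyclic, $J(x)^o\ne\emptyset$ and $J(x)\neq H$. Hence Theorem 4.1 and Corollary 4.6 of \cite{CM} fail for pairs, and the additional hypothesis in the second part of Theorem \ref{thm:boundary} cannot be dropped.
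\end{remark}

\begin{corollary}\label{cor:spaces}
Let $X$ be a separable complex Banach space which contains a complemented copy of $\ell^2$, for instance $L^p[0,1]$ with $1<p<\infty$. Then some pair of commuting operators on $X$ has a somewhere dense orbit which is not dense.
\end{corollary}

\begin{proof}
Up to isomorphism $X=H\oplus Y$, with $H$ as in Theorem \ref{thm:main}. If $Y$ is finite dimensional, then $X$ is isomorphic to $H$. Otherwise $Y$ carries a mixing operator $S$, by \cite{G}. For each member $P$ of the list with $N(P-1)<\delta$, the set $I_P=\{j:p_j=P\}$ is infinite. Since $S$ is mixing, Baire's theorem gives $e\in Y$ such that $\{S^{m_j}e:j\in I_P,\ j\ge l\}$ is dense in $Y$ for all such $P$ and all $l$. By \eqref{eq:orbit}, the orbit of $x\oplus e$ under $(T_1\oplus S,T_2\oplus I)$ is dense in $B(x,\delta)\times Y$. It does not meet $B(y,\delta)\times Y$.
\end{proof}

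\section{Open problems}

In our example the non-cyclic vectors fill a ball, whereas Theorem \ref{thm:boundary} only requires them to separate the space.

\medskip
\textbf{Problem 1}. Let $T$ be a tuple on a complex Banach space whose cyclic vectors are dense. Must every somewhere dense orbit of $T$ be dense?
\medskip

For a single operator, the Bourdon--Feldman theorem implies that if a finite union of orbits is dense, then one of these orbits is dense.

\medskip
\textbf{Problem 2}. Does this weaker statement hold for tuples on complex Banach spaces?
\medskip

Corollaries \ref{cor:positive} and \ref{cor:spaces} show that the answer to Feldman's question depends on the space.

\medskip
\textbf{Problem 3}. Is there a tuple with a somewhere dense, non-dense orbit on the complex space $c_0$, or on $\ell^p$ for $p\ne2$?
\medskip

The proof of Lemma \ref{lem:B} uses the fact that $\Omega$ is not simply connected, so it does not apply to exponentials $e^{A_1},e^{A_2}$ in place of the coordinates.

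\medskip
\textbf{Problem 4}. Is every somewhere dense orbit of a $C_0$-semigroup indexed by $\R_+^2$ on a complex Banach space dense?

\end{document}
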